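\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\q}{{\boldsymbol q}}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\coeff}{coeff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Identity Testing for Sums of\\ Read-Once Oblivious Arithmetic Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurjar, Korwar, Saxena and Thierauf showed that a sum of constantly many
\emph{read-once oblivious arithmetic branching programs (ROABPs)}
has a whitebox identity test in polynomial time and a blackbox test in quasi-polynomial time.
We give a short and self-contained proof of both theorems.
Our whitebox bound is the same as theirs, and our blackbox bound is slightly better.

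Both tests come from one greedy procedure,
which lists a few monomials and is guaranteed to include those of minimum weight in the sum.
The proof uses no shifts, no rank concentration, and no prior test for a single ROABP.
\end{abstract}

\section{Introduction}

In Polynomial Identity Testing (PIT) we must decide whether a succinctly described polynomial is zero.
A \emph{whitebox} test may read the description, whereas a \emph{blackbox} test may only evaluate the polynomial.
Evaluation at a random point solves the problem~\cite{Sch80},
but efficient deterministic tests are known only in restricted models; see the survey~\cite{SY10}.

One such model is the read-once oblivious arithmetic branching program (ROABP).
Raz and Shpilka~\cite{RS05} found a polynomial-time whitebox test for it.
Quasi-polynomial blackbox tests are due to Forbes and Shpilka~\cite{FS13} when the variable order is known,
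and to Forbes, Saptharishi and Shpilka~\cite{FSS14} and Agrawal et al.~\cite{AGKS15} when it is not.
These tests do not extend directly to sums,
because adding two ROABPs with different variable orders can increase the width exponentially~\cite{KNS16}.

Sums were handled by Gurjar, Korwar, Saxena and Thierauf~\cite{GKST17}.
Their whitebox test rebuilds an ROABP from the linear dependencies among its coefficients,
and checks these dependencies recursively, ending with the test of~\cite{RS05}.
Their blackbox test needs a longer chain of arguments.
They show that a shift by the basis isolating weights of~\cite{AGKS15} gives low-support concentration,
merge a family of such shifts into one by interpolation,
and carry concentration over to sums by factoring out a common ROABP.
Later work strengthened the step from isolation to concentration~\cite{AFGS17}
and gave smaller hitting-sets for sums with logarithmically many variables~\cite{BS21,GG20}.
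We are not aware of a different proof of the general theorems.

We give such a proof.
Throughout, $c$ is the number of ROABPs, $w$ is their width,
$n$ is the number of variables, and $d$ bounds the degree in each variable.
Section~\ref{sec:whitebox} proves the first theorem of~\cite{GKST17} (Theorem~\ref{thm:whitebox}):
\begin{quote}
\emph{A sum of $c$ ROABPs has a whitebox test that runs in time $w^{O(2^c)}(nd)^{O(c)}$.}
\end{quote}
Section~\ref{sec:blackbox} derives the second one from the same algorithm (Theorem~\ref{thm:blackbox}):
\begin{quote}
\emph{A sum of $c$ ROABPs has a blackbox test that runs in time $(ndw)^{O(c\,2^c\log n)}$.}
\end{quote}
The bound in~\cite{GKST17} has $\log(ndw)$ in place of $\log n$.

The idea is as follows.
Assign weights to the variables, and view the sum as a polynomial in some of the variables.
Suppose that in the first summand, the coefficient of a monomial~$b$
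is a linear combination of the coefficients of a few other monomials.
If we form the corresponding difference of coefficients in the whole sum, the first summand disappears.
This is the elimination step of~\cite{GKST17}, which was also used for lower bounds in~\cite{AFSSV15}.
Our observation is that when the other monomials are all \emph{lighter} than~$b$,
the step preserves every minimum weight monomial of the sum whose part in those variables is~$b$.
A greedy algorithm finds polynomially many such dependencies that together cover all but a few monomials.
After $c$ eliminations we therefore have a short list that contains every minimum weight monomial.

The whitebox test looks up the coefficients of the listed monomials.
For the blackbox test, we note that the algorithm uses the weights only for sorting, in $O(c\log n)$ rounds.
Hence small weights can be chosen one round at a time so that no ties occur.

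The greedy algorithm, and the way weights are combined across rounds,
are taken from Agrawal et al.~\cite{AGKS15}; for $c=1$ our argument is essentially theirs.
Maintaining a small basis of coefficients goes back to~\cite{RS05},
and the weights used in a single round are those of Klivans and Spielman~\cite{KS01}.
We prove everything that we use from these papers.

\section{Preliminaries}

\subsection{Notation}

Let $\F$ be any field, and let $n\ge2$ and $d\ge1$.
All polynomials and monomials in $x_1,\dots,x_n$ have \emph{individual degree}~$d$,
that is, degree at most~$d$ in each variable.
In running times, a field operation counts as one step.

We write $\coeff_G(m)$ for the coefficient of a monomial~$m$ in a polynomial~$G$.
For $I\subseteq[n]$, let $M_I$ be the set of monomials in the variables $x_i$ with $i\in I$,
and let $m_I\in M_I$ be the part of~$m$ in these variables.
We can expand
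\[
G=\sum_{a\in M_I} a\,G_{(I,a)},
\]
where each $G_{(I,a)}$ is a polynomial in the remaining variables.

A \emph{weight assignment} is a map $\phi\colon[n]\to\N$.
The weight of a monomial is $\phi(\prod_i x_i^{e_i})=\sum_i e_i\,\phi(i)$.
We say that $\phi$ \emph{separates} a set of monomials if their weights are distinct.
The \emph{lightest monomials} of~$G$ are the ones of minimum weight among those with a nonzero coefficient.
The zero polynomial has no lightest monomial.

\subsection{Read-once oblivious arithmetic branching programs}

An \emph{ROABP} of width~$w$ with variable order~$\pi$, a permutation of~$[n]$, is an expression
\[
u^T D_1(x_{\pi(1)})\,D_2(x_{\pi(2)})\cdots D_n(x_{\pi(n)})\,v,
\]
where $u,v\in\F^w$ and each $D_i$ is a $w\times w$ matrix of univariate polynomials.
This is the matrix form of the usual layered graph, padded with zeros where necessary.
We may assume that the entries have degree at most~$d$:
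terms of higher degree contribute only to monomials of larger individual degree,
so deleting them does not change the sum being tested.

An \emph{interval} of~$\pi$ is a set $\{\pi(i),\pi(i+1),\dots,\pi(k)\}$.
An \emph{$s$-bundle} is a sum of at most~$s$ ROABPs of width~$w$ that share one variable order.

\begin{lemma}\label{lem:bundle}
Let $G$ be an $s$-bundle with order~$\pi$, and let $I\subseteq[n]$.
\begin{enumerate}
\item For $a,b\in M_I$ and $\gamma\in\F$, the polynomial $\gamma\,b\,G_{(I,a)}$ is an $s$-bundle with order~$\pi$.
\item If $I$ is an interval of~$\pi$, then each $a\in M_I$ has a \emph{signature} $\sigma(a)\in\F^{sw^2}$
such that every linear relation among the vectors $\sigma(a)$ also holds among the polynomials $G_{(I,a)}$.
\end{enumerate}
The new bundle and each signature can be computed in time $(ndws)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $a=\prod_{i\in I}x_i^{a_i}$ and $b=\prod_{i\in I}x_i^{b_i}$.
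Each variable occurs in only one matrix of an ROABP.
So we obtain $G_{(I,a)}$ by replacing, in every ROABP of the bundle and for every $i\in I$,
the matrix $D(x_i)$ by the constant matrix $\coeff_D(x_i^{a_i})$.
For the first claim, multiply this matrix by $x_i^{b_i}$, and multiply $u$ by~$\gamma$.

If $I$ is an interval, the constant matrices in each ROABP are adjacent and multiply to one $w\times w$ matrix.
Let $\sigma(a)$ be the tuple of these products, padded with zeros if there are fewer than~$s$.
The other factors do not depend on~$a$, so $G_{(I,a)}$ is the image of $\sigma(a)$ under a fixed linear map.
\end{proof}

\section{Whitebox Identity Testing}
\label{sec:whitebox}

Fix a weight assignment~$\phi$.
We first show how to remove one summand without losing track of the lightest monomials.
Then we repeat this step $c$ times.

\subsection{Eliminating one summand}

Let $G=G_1+\dots+G_c$ be a sum of $s$-bundles, whose orders may differ, and put $r=sw^2$.
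Halve the variable order of~$G_1$ recursively.
This gives a binary tree of $2n-1$ intervals, with root~$[n]$ and height $\lceil\log n\rceil$.
We process the tree from the leaves upwards in $\lceil\log n\rceil+1$ \emph{rounds}, one for each height.
At an interval~$I$ we do the following, with signatures taken with respect to~$G_1$.
\begin{enumerate}
\item If $I=\{i\}$, let $T_I=\{1,x_i,\dots,x_i^d\}$.
Otherwise let $T_I=\{aa'\mid a\in S_J,\ a'\in S_{J'}\}$, where $J$ and $J'$ are the halves of~$I$.
\item Sort $T_I$ by increasing weight.
Starting from $S_I=\emptyset$, go through~$T_I$ in this order,
and add a monomial to~$S_I$ whenever its signature is outside the span of the signatures of those already added.
\item For each $b\in T_I\setminus S_I$, write $\sigma(b)=\sum_a\gamma_a\,\sigma(a)$,
where $a$ ranges over the elements of~$S_I$ that precede~$b$.
Form the polynomial
\begin{equation}\label{eq:child}
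G'=b\,\Bigl(G_{(I,b)}-\sum_a\gamma_a\,G_{(I,a)}\Bigr),
\end{equation}
which we call a \emph{child} of~$G$.
\end{enumerate}
Signatures lie in~$\F^r$, so $|S_I|\le r$.
Hence the sets~$T_I$ have total size at most $2n(d+1)r^2$, and this also bounds the number of children.

\begin{lemma}[Elimination]\label{lem:elim}
Every child is a sum of $c-1$ many $s(r+1)$-bundles.
If $\phi$ separates each~$T_I$,
then every lightest monomial of~$G$ lies in~$S_{[n]}$ or is a lightest monomial of a child.
\end{lemma}

\begin{proof}
The right-hand side of~\eqref{eq:child} is linear in~$G$ and has at most $r+1$ terms.
By Lemma~\ref{lem:bundle}, it maps $G_1$ to zero and every other $G_j$ to an $s(r+1)$-bundle.

Let $m\notin S_{[n]}$ be a lightest monomial of~$G$.
Take a minimal interval~$I$ in the tree such that $m_I\notin S_I$, and put $b=m_I$.
By minimality $b\in T_I$, so there is a child~$G'$ for $I$ and~$b$.
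Every monomial of~$G'$ has the form~$be$ with $e\in M_{[n]\setminus I}$, and
\[
\coeff_{G'}(be)=\coeff_G(be)-\sum_a\gamma_a\coeff_G(ae).
\]
Suppose that $\phi(be)\le\phi(m)$.
Each $a$ in the sum is strictly lighter than~$b$, because $\phi$ separates~$T_I$.
So $ae$ is strictly lighter than~$m$, and $\coeff_G(ae)=0$.
Thus $\coeff_{G'}(be)=\coeff_G(be)$ for all such~$e$.
It follows that $m$ occurs in~$G'$ and that no lighter monomial does.
\end{proof}

\subsection{Sum of constantly many ROABPs}
\label{sec:procedure}

Let $A$ be a sum of $c$ ROABPs of width~$w$, regarded as $1$-bundles.
The \emph{listing procedure} starts with $\G_1=\{A\}$ and has $c$ phases.
Phase~$j$ applies the elimination step to all members of~$\G_j$ in parallel,
and collects their children in~$\G_{j+1}$.
Let $L$ be the union of all the root sets~$S_{[n]}$ from all phases.
One last round sorts~$L$ by weight.
The total number of rounds is
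\[
R=c\,(\lceil\log n\rceil+1)+1 .
\]
Note that $\phi$ is used only for sorting,
and that the sets sorted in a round are determined by the outcomes of the earlier rounds.
Put
\[
N=c\,\bigl(2n(d+1)\bigr)^c\,(w^2+1)^{2^{c+1}}.
\]

\begin{lemma}[Short list]\label{lem:list}
The sets sorted in any one round have total size at most~$N$,
and the procedure takes $N^{O(1)}$ steps and weight comparisons.
If $A\ne0$ and $\phi$ separates every set that is sorted,
then $A$ has a unique lightest monomial, and it lies in~$L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:elim}, each member of~$\G_j$ is a sum of $c-j+1$ many $s_j$-bundles,
where $r_j=s_jw^2$ satisfies $r_1=w^2$ and $r_{j+1}=r_j(r_j+1)$.
As $r_{j+1}+1\le(r_j+1)^2$, we get $r_j\le(w^2+1)^{2^{j-1}}$.
By induction on $j\le c$, both $|\G_{j+1}|$ and the total size of the sets~$T_I$ in phase~$j$ are at most
\[
\prod_{i=1}^{j}2n(d+1)\,r_i^2\;\le\;N/c .
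\]
In particular $|L|\le N$.
The time bound follows from Lemma~\ref{lem:bundle} and Gaussian elimination.

Let $m$ be a lightest monomial of~$A$, and suppose that $m\notin L$.
By Lemma~\ref{lem:elim} and induction, $m$ is a lightest monomial of some member of~$\G_j$ for every $j\le c+1$.
This is impossible, since the members of~$\G_{c+1}$ are empty sums.
So $L$ contains all the lightest monomials of~$A$.
As $\phi$ separates~$L$, there is only one.
\end{proof}

Now take $\phi(i)=(d+1)^{i-1}$, which separates all monomials and has polynomially many bits.
By Lemma~\ref{lem:list}, $A\ne0$ if and only if $\coeff_A(m)\ne0$ for some $m\in L$.
Each of these coefficients is a sum of $c$ products of constant matrices, so it is easy to compute.
The total time is $N^{O(1)}$, which proves the following theorem.\footnote{For $w\ge2$ we have $N=w^{O(2^c)}(nd)^{O(c)}$.
For $w=1$ the matrices commute, so $A$ is a single $c$-bundle.
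One phase then suffices, and it takes time $(ndc)^{O(1)}$.}

\begin{theorem}\label{thm:whitebox}
Given $c$ ROABPs of width~$w$ whose sum is an $n$-variate polynomial of individual degree~$d$,
one can decide deterministically in time $w^{O(2^c)}(nd)^{O(c)}$ whether the sum is zero.
\end{theorem}

\section{Blackbox Identity Testing}
\label{sec:blackbox}

A blackbox test amounts to a set of evaluation points that depends only on $n,d,w$ and~$c$.

\begin{definition}
A set $H\subseteq\F^n$ is a \emph{hitting-set} for a class of polynomials
if no nonzero polynomial in the class vanishes on all of~$H$.
\end{definition}

We will replace the exponentially large weights of the whitebox test by a small family of small weights.
We begin with weights for one round.
By Bertrand's postulate there is a prime~$p$ with $nN^2<p\le2nN^2$.
For $q\in[p]$, define $\phi_q(i)=q^i\bmod p$.

\begin{lemma}[\cite{KS01}]\label{lem:separate}
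Any set of at most $N$ monomials is separated by some~$\phi_q$.
\end{lemma}

\begin{proof}
If two distinct monomials $\prod_ix_i^{a_i}$ and $\prod_ix_i^{b_i}$ have the same weight under~$\phi_q$,
then $q$ is a root of $\sum_i(a_i-b_i)y^i$ modulo~$p$.
This polynomial is nonzero modulo~$p$ because $p>d$, so it has at most $n$ roots.
Hence at most $n\binom N2<p$ values of~$q$ fail.
\end{proof}

Under each $\phi_q$, every monomial has weight less than $B=ndp$.
For $\q=(q_1,\dots,q_R)\in[p]^R$, put
\[
\phi_{\q}=\sum_{k=1}^R B^{R-k}\,\phi_{q_k}.
\]
Then $\phi_{q_1}(m),\dots,\phi_{q_R}(m)$ are the digits of $\phi_{\q}(m)$ in base~$B$, the most significant first.

\begin{lemma}[Isolation]\label{lem:isolate}
Let $A\ne0$ be a sum of $c$ ROABPs of width~$w$.
There is a $\q\in[p]^R$ such that $A$ has a unique lightest monomial under~$\phi_{\q}$.
\end{lemma}

\begin{proof}
Consider the listing procedure for~$A$ with weights~$\phi_{\q}$.
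We choose $q_1,q_2,\dots$ in turn, so that once $q_1,\dots,q_k$ are fixed,
the first $k$ rounds have no ties and run in the same way for all values of $q_{k+1},\dots,q_R$.

Suppose that $q_1,\dots,q_{k-1}$ have been chosen.
They determine the sets to be sorted in round~$k$.
The union of these sets has at most $N$ elements,
so by Lemma~\ref{lem:separate} we can choose $q_k$ such that $\phi_{q_k}$ separates it.
The weights of any two monomials in the union now differ within the first $k$ digits.
Hence round~$k$ has no ties, and the later digits cannot affect its outcome.

In the end $\phi_{\q}$ separates every set that is sorted, and Lemma~\ref{lem:list} applies.
\end{proof}

For this $\q$, the univariate polynomial $A(t^{\phi_{\q}(1)},\dots,t^{\phi_{\q}(n)})$ is nonzero,
since the term coming from the lightest monomial cannot cancel.
Its degree is less than~$B^R$.
As in~\cite{GKST17}, we assume that $\F$ is large enough, passing to an extension field otherwise.
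Fix $K\subseteq\F$ of size~$B^R$.
Then $A$ is nonzero at some point of
\[
H=\bigl\{\,(t^{\phi_{\q}(1)},\dots,t^{\phi_{\q}(n)})\ \bigm|\ \q\in[p]^R,\ t\in K\,\bigr\}.
\]
The set $H$ does not depend on~$A$.
It has at most $(pB)^R$ points, and it can be written down in time $N^{O(R)}$.
Substituting the values of $N$ and~$R$ gives the second theorem.

\begin{theorem}\label{thm:blackbox}
Given $n,d,w$ and~$c$, one can construct in time
\[
\bigl((nd)^c\,(2w)^{2^c}\bigr)^{O(c\log n)}\;\le\;(ndw)^{O(c\,2^c\log n)}
\]
a hitting-set for the $n$-variate polynomials of individual degree~$d$
that are sums of $c$ ROABPs of width~$w$, with arbitrary and unknown variable orders.
\end{theorem}

\section{Discussion}

Lemma~\ref{lem:isolate} shows that a sum of ROABPs is hit by the same kind of substitution $x_i\mapsto t^{\phi(i)}$
that Agrawal et al.\ use for a single ROABP, only with more rounds.
This is why we can do without the concentration results of~\cite{GKST17}.
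Those results have their own interest, and we do not reprove them.

Our bounds are still doubly exponential in~$c$.
The only cause is the recurrence $r_{j+1}=r_j(r_j+1)$:
a dependency among vectors of dimension~$r$ may need $r+1$ terms,
and each term makes a copy of the remaining summands.
The question from~\cite{GKST17} of whether $w^{O(2^c)}$ can be lowered to $w^{O(c)}$ is not settled here.

\end{document}
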